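\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,dsfont}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bbo}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Lag}{\hat{L}}
\newcommand{\Eul}{\hat{M}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Lipschitz stability for the HS equation]
{A Short Proof of Lipschitz Stability for $\alpha$-Dissipative Solutions
to the Hunter--Saxton Equation}
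\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grunert and Tandy that
$\alpha$-dissipative solutions to the Hunter--Saxton equation depend Lipschitz
continuously on the initial data and on the function $\alpha$. The metric and
the class of data are unchanged, and the growth rate is smaller than the
original one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of weak solutions to the Hunter--Saxton
equation
\begin{equation}\label{eqn:HS}\tag{HS}
 u_t+uu_x=\frac14\bigg(\int_{-\infty}^x u_x^2\,dy-\int_x^{\infty}u_x^2\,dy\bigg),
\end{equation}
which originates in the theory of nematic liquid crystals \cite{HS}.

The slope $u_x$ may tend to $-\infty$ in finite time. At such a wave breaking
the energy can concentrate on a null set, so it is described by a measure $\mu$
with absolutely continuous part $u_x^2\,dx$. Dissipative solutions lose the
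concentrated energy \cite{BC}, and conservative solutions keep it \cite{BHR}.
The $\alpha$-dissipative solutions of Grunert and Nordli \cite{GN} lose the
fraction $\alpha(x)$ of the energy that concentrates at the point $x$. For
constant $\alpha$, their uniqueness has recently been studied in \cite{GL}.

Lipschitz metrics were constructed for dissipative solutions in \cite{BC} and
for conservative ones in \cite{BHR,N,CGH}. In the $\alpha$-dissipative case,
\cite{GN} provides a time dependent family of metrics, and \cite{GT1} treats a
fixed constant $\alpha$. Grunert and Tandy \cite{GT} then allowed each solution
its own function $\alpha$. On the set of triples $Z=(u,\mu,\alpha)$ with
$\mu(\R)\le M$ and $\|\alpha'\|_\infty\le L$ they defined a metric $\bar d$,
and their main result \cite[Theorem 5.3]{GT} is the estimate
\begin{equation}\label{ineq:goal}
 \bar d(Z_A(t),Z_B(t))\le e^{Ct}\,\bar d(Z_A(0),Z_B(0)),\qquad t\ge0,
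\end{equation}
with $C=4\max\{M,1\}+\frac52+\frac14L(M+2\sqrt M)$. We prove \eqref{ineq:goal}
for the same metric and the same data, with $C$ replaced by the smaller number
\begin{equation}\label{const:R}
 R\coloneqq\frac94+\frac14L\big(M+2\sqrt M\big).
\end{equation}

The difficulty is that the difference of two Lagrangian energy densities can
jump upwards at wave breaking. In \cite{GT} it is therefore replaced by a larger
function $G$, defined piecewise on three sets that change with time. The proof
there checks that $G$ drops at each kind of transition between the sets, and
estimates $G$ between transitions. A second analysis controls the change of $G$
when the solutions are relabelled, and this is the source of the term
$4\max\{M,1\}$. The result is then passed through two intermediate metrics.

Our proof replaces these steps by three observations.
\begin{itemize}
\item Each future wave breaking contributes one weight to $G$. If we stop the
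weight at the breaking time instead of removing it, it pays for the jump in
energy. This gives one explicit majorant of $G$ for all times
(Lemma~\ref{lem:major}), and no transitions have to be followed.
\item The label enters $G$ only as a reference point at which $\alpha$ is
evaluated. If this point moves with one of the two solutions, a single
Gr\"onwall argument covers both the evolution and the relabelling
(Proposition~\ref{prop:main}).
\item The function $\bar d$ is the largest pseudo-metric below a Lagrangian
cost (Lemma~\ref{lem:max}). This yields both \eqref{ineq:goal} and the
positivity of $\bar d$, without any study of the intermediate metrics.
\end{itemize}
We quote only the construction of the solutions from \cite{GN}, which is needed
to state the theorem, and assume no result of \cite{GT}. The metric, including
its weights, is due to Grunert and Tandy, as are the elementary inequality
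\eqref{ineq:jump} and the comparison map in Lemma~\ref{lem:flow}. The bound
\eqref{ineq:jac} appears in \cite{GN}, where the existence proof also freezes
$\alpha(y)$ at the breaking time.

Section~\ref{sec:coord} recalls how the solutions are constructed.
Section~\ref{sec:semi} contains the central estimate. In
Section~\ref{sec:metric} we define $\bar d$, and in Section~\ref{sec:euler} we
show that it is a metric and prove the theorem.

\section{Eulerian and Lagrangian coordinates}\label{sec:coord}

We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$, and denote by
$\mM^+(\R)$ the finite positive Radon measures. Fix a smooth function $\chi$
that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and put
\begin{gather*}
 E_0=L^2(\R)+\R\chi,\qquad E_1=H^1(\R)+\R\chi,\qquad E_2=E_1+\R,\\
 \Lambda=W^{1,\infty}(\R;[0,1))\cup\{1\}.
\end{gather*}
The following sets are those of \cite{GT}. We regard $\alpha$ as one of the
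coordinates.

\begin{defn}[Eulerian coordinates]
The set $\mD_0$ consists of the triples
$Z=(u,\mu,\alpha)\in E_2\times\mM^+(\R)\times\Lambda$ such that
$\mu_\ac=u_x^2\,dx$, $\mu((-\infty,\cdot))\in E_0$, and $\mu=\mu_\ac$ if
$\alpha\equiv1$. For $M,L\ge0$, the subset $\mD_{0,M}^L$ is given by
$\mu(\R)\le M$ and $\|\alpha'\|_\infty\le L$.

For $Z\in\mD_0$, let $\mV(Z)$ be the set of $\nu\in\mM^+(\R)$ with $\nu\ge\mu$
and $\nu((-\infty,\cdot))\in E_0$ such that
\begin{itemize}
\item if $\alpha\equiv1$, then $\nu_\ac=\mu$;
\item otherwise $\frac{d\mu}{d\nu}>0$, and $\frac{d\mu_\ac}{d\nu_\ac}=1$ where
$u_x<0$.
\end{itemize}
In particular $\mu\in\mV(Z)$. We set
$\mD=\{(Z,\nu)\mid Z\in\mD_0,\ \nu\in\mV(Z)\}$.
\end{defn}

\begin{defn}[Lagrangian coordinates]
The set $\mF$ consists of the tuples $X=(y,U,H,V,\alpha)$ with
$y-\id,U\in E_2\cap W^{1,\infty}$, $H,V\in E_1\cap W^{1,\infty}$ and
$\alpha\in\Lambda$ such that, almost everywhere,
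\begin{itemize}
\item $y_\xi\ge0$, $0\le V_\xi\le H_\xi$, $y_\xi V_\xi=U_\xi^2$, and
$y_\xi+H_\xi\ge c$ for some constant $c>0$;
\item if $\alpha\equiv1$, then $V_\xi=H_\xi\bbo_{\{y_\xi>0\}}$;
\item otherwise $V_\xi=\kappa(y)H_\xi$ for some $\kappa:\R\to(0,1]$ with
$\kappa(y)=1$ where $U_\xi<0$.
\end{itemize}
We abbreviate $v=V_\xi$ and $V_\infty=\|v\|_1$. The subset $\mF_0$ is given by
$y+H=\id$, the subset $\mF_M^L$ by $V_\infty\le M$ and
$\|\alpha'\|_\infty\le L$, and $\mF_{0,M}^L=\mF_0\cap\mF_M^L$.
\end{defn}

The breaking time of $X\in\mF$ is the function
\[
 \tau=-\frac{2y_\xi}{U_\xi}=-\frac{2U_\xi}{v}\quad\text{where }U_\xi<0,
 \qquad \tau=\infty\quad\text{elsewhere}.
\]
The $\alpha$-dissipative solution with initial data $X$ keeps $H$ and $\alpha$
fixed and satisfies
\begin{subequations}\label{eqn:sys}
\begin{gather}
 y_t=U,\qquad
 U_t=\frac12V-\frac14V_\infty=\frac14\int_\R\sgn(\xi-\eta)\,v(\eta,t)\,d\eta,
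 \label{eqn:sys1}\\
 v(t)=(1-p(t))\,v(0),\qquad
 p(\xi,t)=\alpha\big(y(\xi,\tau(\xi))\big)\bbo_{\{\tau(\xi)\le t\}}.
 \label{eqn:sys2}
\end{gather}
\end{subequations}
Thus $v$ and $V_\infty$ are non-increasing in time, $y_{\xi t}=U_\xi$, and
$U_{\xi t}=\frac12v\ge0$. If $t\le\tau<\infty$, then
$U_\xi(t)=\frac12(t-\tau)v(0)$. Hence the breaking time of the state $X(t)$ is
\begin{equation}\label{eqn:shift}
 \tau-t\quad\text{where }t<\tau,\qquad \infty\quad\text{elsewhere}.
\end{equation}

\subsection{Changing coordinates}
Let $\mG$ be the set of relabellings, that is, of homeomorphisms $f$ of $\R$
with $f-\id\in E_2\cap W^{1,\infty}$ and $f^{-1}-\id\in W^{1,\infty}$. We write
$X\circ f=(y\circ f,U\circ f,H\circ f,V\circ f,\alpha)$.

For $(Z,\nu)\in\mD$, define $\Lag(Z,\nu)=(y,U,H,V,\alpha)$ by
\begin{gather*}
 y(\xi)=\sup\{x\mid x+\nu((-\infty,x))<\xi\},\\
 U=u\circ y,\qquad H=\id-y,\qquad
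 V(\xi)=\int_{-\infty}^\xi\frac{d\mu}{d\nu}(y)\,H_\xi\,d\eta.
\end{gather*}
For $X\in\mF$, define $\pi X=(u,\mu,\alpha)$ and $\Eul(X)=(\pi X,\nu)$ by
\[
 u\circ y=U,\qquad \mu=y_\#(v\,d\xi),\qquad \nu=y_\#(H_\xi\,d\xi).
\]
These maps go back to \cite{HR}. The generalised method of characteristics
consists of the following facts from \cite[Sections 2 and 3]{GN}; see also
\cite[Section 2]{CG} for an account in the present function spaces.
\begin{enumerate}
\item[(F1)] For each $X\in\mF$, the system \eqref{eqn:sys} has a unique solution
$X(t)=S_tX\in\mF$, $t\ge0$.
\item[(F2)] $\mG$ is a group acting on $\mF$, and $y+H\in\mG$ for each
$X\in\mF$. In particular $\Pi X\coloneqq X\circ(y+H)^{-1}$ lies in $\mF_0$.
\item[(F3)] $\Lag:\mD\to\mF_0$ is a bijection with inverse $\Eul|_{\mF_0}$, and
$\Eul(X\circ f)=\Eul(X)$ for $X\in\mF$ and $f\in\mG$.
\end{enumerate}
The $\alpha$-dissipative solution to \eqref{eqn:HS} with initial data
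$Z\in\mD_0$ is
\[
 T_tZ\coloneqq\pi S_t\Lag(Z,\mu).
\]
The next lemma shows that any other $\nu\in\mV(Z)$ gives the same solution.

\begin{lem}\label{lem:flow}
If $X\in\mF$ and $f\in\mG$, then $\pi S_tX=T_t\pi X$ and
$S_t(X\circ f)=(S_tX)\circ f$.
\end{lem}

\begin{proof}
Let $\pi X=(u,\mu,\alpha)$ and $X^\circ=\Lag(\pi X,\mu)$. The map
$g=y(0)+V(0)$ is a non-decreasing Lipschitz surjection of $\R$. We claim that
\begin{equation}\label{eqn:factor}
 (y,U,V)(t)=(y^\circ,U^\circ,V^\circ)(t)\circ g,\qquad t\ge0.
\end{equation}
The first assertion then follows by the substitution $\eta=g(\xi)$. The second
follows because passing to $X\circ f$ preserves $X^\circ$ and turns $g$ into
$g\circ f$.

At $t=0$, the definition of $\mu$ gives
$y+\mu((-\infty,y))\le g\le y+\mu((-\infty,y])$, which means that
$y^\circ\circ g=y$. Since $U^\circ=u\circ y^\circ$ and $V^\circ=\id-y^\circ$,
\eqref{eqn:factor} holds initially.

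Denote the right hand side of \eqref{eqn:factor} by
$(\tilde y,\tilde U,\tilde V)$. By the chain rule, at almost every $\xi$ either
$g_\xi=0$ and $v=\tilde v=0$, or $\tau=\tau^\circ\circ g$ and
$\tilde v=(v^\circ\circ g)g_\xi$. So both sides of \eqref{eqn:factor} solve
\eqref{eqn:sys} with the same data and the same $\tau$. Put
$w(t)=\sup_{s\le t}\|y(s)-\tilde y(s)\|_\infty$ and
$b=\|\alpha'\|_\infty\mu(\R)$. Then $\|v(t)-\tilde v(t)\|_1\le b\,w(t)$ by
\eqref{eqn:sys2}, and so $w(t)\le\frac b4\int_0^t(t-s)w(s)\,ds$ by
\eqref{eqn:sys1}. Gr\"onwall's inequality gives $w=0$, and \eqref{eqn:factor}
follows.
\end{proof}

\section{A semi-metric in Lagrangian coordinates}\label{sec:semi}

\subsection{Events and their weights}
Given $X_A,X_B\in\mF$, write $\Delta y=y_A-y_B$, and likewise for the other
variables. Set
\[
 m=v_A\wedge v_B,\qquad \ell=\|\alpha_A'\|_\infty\vee\|\alpha_B'\|_\infty.
\]
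To each label $\xi$ we attach its set of future breaking events,
\[
 K(\xi)=
 \begin{cases}
  \{AB\},&\text{if }\tau_A(\xi)=\tau_B(\xi)<\infty,\\
  \{i\in\{A,B\}\mid\tau_i(\xi)<\infty\},&\text{otherwise}.
 \end{cases}
\]
The symbol $AB$ stands for a simultaneous breaking, and $\tau_{AB}$ is its
time. For a reference function $z\in\mG$, the events have the weights
\begin{align*}
 q_{AB}&=\|\Delta\alpha\|_\infty+\ell\big(|\Delta y|+|\Delta U|\big),\\
 q_i&=\alpha_i(z)+\ell\Big(|y_i-z|+|U_A|+|U_B|
      +\tfrac14(V_{A,\infty}+V_{B,\infty}+1)\Big),\qquad i=A,B.
\end{align*}
Since $\ell$ is a Lipschitz constant for both $\alpha_A$ and $\alpha_B$,
\begin{equation}\label{ineq:weights}
 |\alpha_A(y_A)-\alpha_B(y_B)|\le q_{AB},\qquad 0\le\alpha_i(y_i)\le q_i.
\end{equation}

\begin{defn}[The semi-metric $D$]
With $\|\cdot\|_*=\frac14\|\cdot\|_1+\frac12\|\cdot\|_2$, let
\begin{align*}
 G^z&=|\Delta v|+m\sum_{k\in K}q_k,\\
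 N&=\|\Delta y\|_\infty+\|\Delta U\|_\infty+\|\Delta y_\xi\|_2
    +\|\Delta U_\xi\|_2+\|\Delta H\|_\infty+\|\Delta\alpha\|_\infty,
\end{align*}
and define $D(X_A,X_B)=N+\|G^{\id}\|_*$.
\end{defn}

The function $D$ is finite and symmetric, and it vanishes on the diagonal.

\begin{note}
This is the function $D$ of \cite[Section 3.2]{GT}, and $G^{\id}$ is the
function $G_{A,B}$ there. The sets $\mathcal A_{A,B}$, $\mathcal B_{A,B}$ and
$\Omega_{A,B}^c$ of that paper are $\{K=\emptyset\}$, $\{K=\{AB\}\}$ and the
rest of the line. On them $G^{\id}$ equals, respectively, $g_{A,B}$,
$\hat g_{A,B}$, and the sum of $\bar g_{A,B}$ and the last term of $G_{A,B}$.
The number $\ell$ is written $\|\alpha_A'\vee\alpha_B'\|_\infty$ in \cite{GT}.
The proofs there use that it dominates both $\|\alpha_i'\|_\infty$, so this
maximum is to be read as one of absolute values.
\end{note}

A common relabelling of $X_A$ and $X_B$ amounts to a change of the reference
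function. Indeed, for $f=z^{-1}$ the breaking times of $X_i\circ f$ are
$\tau_i\circ f$, and hence
\[
 G^{\id}(X_A\circ f,X_B\circ f)=\big(G^z(X_A,X_B)\circ f\big)f_\xi.
\]
The functions $\Delta y_\xi$ and $\Delta U_\xi$ also transform by the rule
$w\mapsto(w\circ f)f_\xi$. This rule preserves $\|w\|_1$ and turns $\|w\|_2^2$
into $\int w^2/z_\xi\,d\xi$. The supremum norms in $N$ do not change. Therefore
\begin{equation}\label{ineq:relabel}
 D(X_A\circ z^{-1},X_B\circ z^{-1})
 \le\big(1\vee\|1/z_\xi\|_\infty\big)^{1/2}\big(N+\|G^z\|_*\big).
\end{equation}

\subsection{The stability estimate}
Now let $X_i(t)=S_tX_i$, and choose the moving reference function
\[
 z(t)=y_A(t)+H_A,\qquad\text{so that}\qquad z_t=U_A.
\]
We compute $m(t)$, $N(t)$, $q_k(t)$ and $G(t)=G^{z(t)}$ from $X_A(t)$, $X_B(t)$
and $z(t)$. The symbols $K$ and $\tau_k$ always refer to the initial data.

\begin{lem}\label{lem:major}
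For every $t\ge0$, almost everywhere,
\[
 |\Delta v(t)|\le G(t)\le
 \Gamma(t)\coloneqq|\Delta v(0)|+m(0)\sum_{k\in K}q_k(t\wedge\tau_k).
\]
\end{lem}

\begin{proof}
By \eqref{eqn:sys2},
\[
 \Delta v(t)=(1-p_A(t))\Delta v(0)-v_B(0)\Delta p(t)
            =(1-p_B(t))\Delta v(0)-v_A(0)\Delta p(t),
\]
and therefore
\begin{equation}\label{ineq:jump}
 |\Delta v(t)|\le|\Delta v(0)|+m(0)|\Delta p(t)|.
\end{equation}
From \eqref{ineq:weights} and \eqref{eqn:shift}, respectively,
\[
 |\Delta p(t)|\le\sum_{k\in K,\ \tau_k\le t}q_k(\tau_k),
 \qquad
 G(t)=|\Delta v(t)|+m(t)\sum_{k\in K,\ \tau_k>t}q_k(t).
\]
Combine these with \eqref{ineq:jump} and $m(t)\le m(0)$.
\end{proof}

\begin{prop}\label{prop:main}
Let $X_A\in\mF_{0,M}^L$ and $X_B\in\mF_M^L$, and let $R$ be given by
\eqref{const:R}. Then, for all $t\ge0$,
\[
 D\big(X_A(t)\circ z(t)^{-1},X_B(t)\circ z(t)^{-1}\big)\le e^{Rt}D(X_A,X_B).
\]
\end{prop}

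\begin{proof}
Put $\Phi(t)=N(t)+\|\Gamma(t)\|_*$. As $z(0)=\id$, we have
$\Phi(0)=D(X_A,X_B)$. By \eqref{eqn:sys}, $N$ and $\|q_k\|_\infty$ are bounded
on bounded time intervals, and hence so is $\Phi$. In this proof,
$\dot a\le b$ is shorthand for $a(t)\le a(0)+\int_0^tb(s)\,ds$ for all $t\ge0$.

By \eqref{eqn:sys1}, $|\Delta U_t|\le\frac14\|\Delta v\|_1$ and
$\Delta U_{\xi t}=\frac12\Delta v$. Since $|\Delta v|\le\Gamma$, we obtain
\begin{equation}\label{ineq:N}
 \dot N\le\|\Delta U\|_\infty+\|\Delta U_\xi\|_2+\|\Delta v\|_*\le\Phi
\end{equation}
and
\[
 \dot q_{AB}\le\ell\big(|\Delta U|+\tfrac14\|\Delta v\|_1\big)\le L\Phi.
\]
Next, $z_t=U_A$, $|U_{i,t}|\le\frac14V_{i,\infty}$, and $V_{i,\infty}$ is
non-increasing. Thus, for $i=A,B$,
\[
 \dot q_i\le\ell\Big(|U_A|+|U_i-U_A|+\tfrac14(V_{A,\infty}+V_{B,\infty})\Big)
 \le q_i+\ell|U_i-U_A|.
\]
So every weight satisfies $\dot q_k\le q_k+L\Phi\bbo_{\{k\ne A\}}$. The right
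hand side is non-negative, so the stopped weight $q_k(\cdot\wedge\tau_k)$
satisfies the same inequality. As $K$ contains at most one event other than
$A$, summation gives
\begin{equation}\label{ineq:Gamma}
 \dot\Gamma\le\Gamma+L\,m(0)\,\Phi.
\end{equation}
Here $\|m(0)\|_1\le M$, and $m(0)\le H_{A,\xi}\le1$ because $X_A\in\mF_0$.
Hence $\|m(0)\|_*\le\frac14(M+2\sqrt M)$. Take the norm $\|\cdot\|_*$ in
\eqref{ineq:Gamma}, use Minkowski's inequality, and add \eqref{ineq:N}. The
result is $\dot\Phi\le(R-\frac14)\Phi$. By Lemma~\ref{lem:major} and
Gr\"onwall's inequality,
\[
 N(t)+\|G(t)\|_*\le\Phi(t)\le e^{(R-\frac14)t}D(X_A,X_B).
\]
Finally, $|z_{\xi t}|=|U_{A,\xi}|=\sqrt{y_{A,\xi}v_A}\le\frac12z_\xi$ and
$z_\xi(0)=1$, so that
\begin{equation}\label{ineq:jac}
 z_\xi(t)\ge e^{-t/2}.
\end{equation}
The factor in \eqref{ineq:relabel} is therefore at most $e^{t/4}$, and the
claim follows.
\end{proof}

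\section{Passing to a metric}\label{sec:metric}

Grunert and Tandy obtain $\bar d$ from $D$ by a sequence of infima. The first
one is over relabellings: for $X_A,X_B\in\mF_{0,M}^L$, let
\[
 J(X_A,X_B)=\inf_{f\in\mG}D(X_A,X_B\circ f)+\inf_{g\in\mG}D(X_A\circ g,X_B).
\]
Since the energy does not increase, $\Pi S_t$ maps $\mF_{0,M}^L$ into itself.

\begin{cor}\label{cor:J}
For $X_A,X_B\in\mF_{0,M}^L$ and $t\ge0$,
\[
 J(\Pi S_tX_A,\Pi S_tX_B)\le e^{Rt}J(X_A,X_B).
\]
\end{cor}

\begin{proof}
Let $z_i=y_i(t)+H_i$ and $f\in\mG$. By Lemma~\ref{lem:flow},
Proposition~\ref{prop:main} for the pair $X_A$, $X_B\circ f$ reads
\[
 D\big(\Pi S_tX_A,(\Pi S_tX_B)\circ z_B\circ f\circ z_A^{-1}\big)
 \le e^{Rt}D(X_A,X_B\circ f).
\]
As $z_B\circ f\circ z_A^{-1}\in\mG$, this bounds the first infimum in $J$. For
the second, exchange $A$ and $B$.
\end{proof}

If $F\ge0$ is a symmetric function of two points of a set and vanishes on the
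diagonal, let
\[
 F^\flat(a,b)=\inf\sum_{j=1}^nF(x_{j-1},x_j),
\]
the infimum being over all finite sequences $a=x_0,\dots,x_n=b$ in that set.
Concatenating sequences shows that $F^\flat$ is a pseudo-metric.

\begin{defn}[The function $\bar d$]
Let $\hat d=J^\flat$ on $\mF_{0,M}^L$. For $Z_A,Z_B\in\mD_{0,M}^L$, let
\[
 \hat J(Z_A,Z_B)=\inf_{\nu_A\in\mV(Z_A),\ \nu_B\in\mV(Z_B)}
 \hat d\big(\Lag(Z_A,\nu_A),\Lag(Z_B,\nu_B)\big),
\]
and define $\bar d=\hat J^\flat$ on $\mD_{0,M}^L$.
\end{defn}

We need only the usual maximality property of such constructions, compare
\cite[Section 3.1]{BBI}.

\begin{lem}\label{lem:max}
The function $\bar d$ is the largest pseudo-metric $\rho$ on $\mD_{0,M}^L$ such
that
\begin{equation}\label{ineq:max}
 \rho(\pi X_A,\pi X_B)\le J(X_A,X_B)\qquad\text{for all }X_A,X_B\in\mF_{0,M}^L.
\end{equation}
\end{lem}

\begin{proof}
By (F3), $\hat J(Z_A,Z_B)$ is the infimum of $\hat d(X_A,X_B)$ over all
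$X_i\in\mF_{0,M}^L$ with $\pi X_i=Z_i$. Since $\bar d\le\hat J$ and
$\hat d\le J$, the pseudo-metric $\bar d$ satisfies \eqref{ineq:max}.
Conversely, if $\rho$ satisfies \eqref{ineq:max}, then the triangle inequality
gives $\rho(\pi X_A,\pi X_B)\le\hat d(X_A,X_B)$. Hence $\rho\le\hat J$, and a
second use of the triangle inequality gives $\rho\le\bar d$.
\end{proof}

\section{Back to Eulerian coordinates}\label{sec:euler}

We first check that $\bar d$ separates points, recovering
\cite[Lemma 5.2]{GT} with smaller constants. For a finite signed measure
$\sigma$, let $\|\sigma\|_\mM$ be the supremum of $|\int\phi\,d\sigma|$ over
all Lipschitz functions $\phi$ with $\|\phi\|_\infty\le1$ and
$\|\phi'\|_\infty\le1$.

\begin{lem}\label{lem:lower}
Let $Z_A,Z_B\in\mD_{0,M}^L$, $\delta=\bar d(Z_A,Z_B)$ and $\bar M=M\vee1$. Then
\[
 \|\Delta u\|_\infty+\|\Delta\mu\|_\mM+\|\Delta\alpha\|_\infty
 \le\big(\tfrac12+2\bar M\big)\delta+\sqrt{M\delta/2}.
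\]
In particular, $\bar d$ is a metric.
\end{lem}

\begin{proof}
Let $h$ be the Hausdorff distance between the graphs of $u_A$ and $u_B$, for
the norm $|x|+|u|$ on $\R^2$. Take any $X_i\in\mF_M^L$ with $\pi X_i=Z_i$. Then
$(y_i,U_i)$ parametrises the graph of $u_i$, and
$\int\phi\,d\mu_i=\int\phi(y_i)v_i\,d\xi$. Hence
\begin{align*}
 h+\|\Delta\alpha\|_\infty
  &\le\|\Delta y\|_\infty+\|\Delta U\|_\infty+\|\Delta\alpha\|_\infty
   \le D(X_A,X_B),\\
 \|\Delta\mu\|_\mM&\le\|\Delta v\|_1+M\|\Delta y\|_\infty\le4\bar MD(X_A,X_B).
\end{align*}
The left hand sides are pseudo-metrics on $\mD_{0,M}^L$. Since relabelling does
not change $\pi X_i$, these bounds apply to both terms of $J$, and
Lemma~\ref{lem:max} yields
\[
 h+\|\Delta\alpha\|_\infty\le\tfrac12\delta,\qquad
 \|\Delta\mu\|_\mM\le2\bar M\delta.
\]
For each $x$ there is an $x'$ with $|x-x'|+|u_A(x)-u_B(x')|\le h$, and
$|u_B(x')-u_B(x)|\le\sqrt{M|x-x'|}$ by the Cauchy--Schwarz inequality. So
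$\|\Delta u\|_\infty\le h+\sqrt{Mh}$, which completes the proof.
\end{proof}

The main theorem is a second application of Lemma~\ref{lem:max}.

\begin{thm}\label{thm:main}
Let $Z_A,Z_B\in\mD_{0,M}^L$. The $\alpha$-dissipative solutions to
\eqref{eqn:HS} with these initial data satisfy, for all $t\ge0$,
\[
 \bar d(T_tZ_A,T_tZ_B)\le e^{Rt}\,\bar d(Z_A,Z_B),
 \qquad R=\frac94+\frac14L\big(M+2\sqrt M\big).
\]
\end{thm}

\begin{proof}
The function $\rho(Z_A,Z_B)=e^{-Rt}\bar d(T_tZ_A,T_tZ_B)$ is a pseudo-metric on
$\mD_{0,M}^L$. Let $X_A,X_B\in\mF_{0,M}^L$. By Lemma~\ref{lem:flow} and (F3),
$T_t\pi X_i=\pi\Pi S_tX_i$. Using \eqref{ineq:max} for $\bar d$, and then
Corollary~\ref{cor:J}, we find
\[
 \rho(\pi X_A,\pi X_B)\le e^{-Rt}J(\Pi S_tX_A,\Pi S_tX_B)\le J(X_A,X_B).
\]
Thus $\rho\le\bar d$ by Lemma~\ref{lem:max}.
\end{proof}

\subsection{The case of constant $\alpha$}
For constant $\alpha$, \cite[Sections 4.1 and 5.1]{GT} describes a variant of
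$\bar d$ with growth rate $\frac32$ and no bound on the energy. With
$v_i^d=\alpha_iv_i\bbo_{\{\tau_i<\infty\}}$ and $v_i^c=v_i-v_i^d$, it is
obtained by replacing $G^{\id}$ with
\[
 G=|\Delta v^c|+|\Delta v^d|\,\bbo_{\{\tau_A=\tau_B\}}
   +(v_A^d\vee v_B^d)\,\bbo_{\{\tau_A\ne\tau_B\}}.
\]
Along solutions, $v_i^c$ is constant and
$v_i^d(t)=v_i^d(0)\bbo_{\{t<\tau_i\}}$, so $|\Delta v(t)|\le G(t)\le G(0)$. We
may therefore take $\Gamma\equiv G(0)$ in the proof of
Proposition~\ref{prop:main}, and \eqref{ineq:N} gives $\dot\Phi\le\Phi$. The
remaining steps are unchanged and give the rate $\frac54$ for this variant.

\end{document}
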